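\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\2}{\vspace{0.2cm}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{\bf Spanning Eulerian Subdigraphs Avoiding $k$ Arcs in $(k+1)$-arc-strong Semicomplete Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf supereulerian} if it has a spanning eulerian subdigraph, and {\bf semicomplete} if any two of its vertices are adjacent. Bang-Jensen, Havet and Yeo (2019) conjectured that a $(k+1)$-arc-strong semicomplete digraph remains supereulerian when any $k$ arcs are deleted. We prove this conjecture. The best earlier result, due to Bang-Jensen, D\'epr\'es and Yeo, required arc-connectivity $\lceil (6k+1)/5\rceil$. Our theorem is more general than the conjecture, in that each of the $k$ arcs may be declared either forbidden or compulsory. By the same method we show that an $m$-arc-strong digraph is supereulerian whenever its vertices can be covered by $m$ semicomplete subdigraphs. For digraphs with a perfect underlying graph, this proves the conjecture of Bang-Jensen and Thomass\'e that a digraph is supereulerian if its arc-connectivity is at least its independence number. Both of our bounds are best possible.
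\vspace{0.3cm}\\
{\bf Keywords:} spanning eulerian subdigraph; supereulerian digraph; semicomplete digraph; arc-connectivity; submodular function.
\vspace{0.3cm}\\
{\bf AMS subject classification (2020)}: 05C20, 05C40, 05C45.
\end{abstract}

\section{Introduction}

Terminology which is not explained below is that of \cite{BG}. Our digraphs have neither loops nor parallel arcs, but they may have cycles of length 2. A digraph $D=(V,A)$ with at least two vertices is {\bf $k$-arc-strong} if every non-empty proper subset of $V$ is entered by at least $k$ arcs. The largest such $k$ is the {\bf arc-connectivity} $\lambda(D)$. A digraph is {\bf semicomplete} if any two of its vertices are adjacent, and a {\bf tournament} if, moreover, it has no cycle of length 2.

We call a digraph {\bf connected} if its underlying graph is connected. It is {\bf eulerian} if it is connected and the in-degree of every vertex equals its out-degree, and it is {\bf supereulerian} if it has a spanning eulerian subdigraph. By Camion's theorem \cite{camion}, strong semicomplete digraphs are hamiltonian and hence supereulerian.

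Fraisse and Thomassen \cite{FT} showed that a $(k+1)$-strong tournament has a Hamilton cycle avoiding any $k$ given arcs. Bang-Jensen, Havet and Yeo \cite{BHY} proposed the following counterpart for arc-connectivity.

\begin{conj}\label{conjBHY}\cite{BHY}
If $D$ is a $(k+1)$-arc-strong semicomplete digraph and $F$ is a set of $k$ arcs of $D$, then $D-F$ is supereulerian.
\end{conj}

The hypothesis is the weakest bound on $\lambda(D)$ which ensures that $D-F$ is strong. In \cite{BHY} the conjecture was verified for $k\le 3$ and for the case when $F$ is a forest of stars, and arc-connectivity $(k+1)^2/4+1$ was shown to suffice in general. The strongest earlier result that we know of is due to Bang-Jensen, D\'epr\'es and Yeo. It gives the conjectured bound for $k\le 4$.

\begin{thm}\label{thmBDY}\cite{BDY}
If $D$ is a $\lceil (6k+1)/5\rceil$-arc-strong semicomplete digraph and $F$ is a set of $k$ arcs of $D$, then $D-F$ is supereulerian.
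\end{thm}

In this paper we prove Conjecture \ref{conjBHY} for all $k$. It is the case $R=\emptyset$ of our main result.

\begin{thm}\label{mainT}
Let $D$ be a $(k+1)$-arc-strong semicomplete digraph and let $R$ and $F$ be disjoint sets of arcs of $D$ with $|R|+|F|\le k$. Then $D$ has a spanning eulerian subdigraph which contains all arcs of $R$ and no arc of $F$.
\end{thm}

The case of one compulsory arc in a 2-arc-strong semicomplete digraph was proved in \cite{BHY}.

Our method also applies to a conjecture on general digraphs, made by Bang-Jensen and Thomass\'e in 2011. Here $\alpha(D)$ denotes the independence number of the underlying graph of $D$.

\begin{conj}\label{conjBT}{\rm (see \cite{BM})}
Every digraph $D$ with $\lambda(D)\ge\alpha(D)$ is supereulerian.
\end{conj}

Bang-Jensen and Maddaloni \cite{BM} proved Conjecture \ref{conjBT} for semicomplete multipartite digraphs and for quasi-transitive digraphs. They also showed that the vertices of any digraph with $\lambda(D)\ge\alpha(D)$ can be covered by disjoint non-trivial eulerian subdigraphs. For recent work on related conditions, see \cite{LZ}.

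A {\bf clique} of $D$ is a non-empty set of pairwise adjacent vertices, and $\theta(D)$ is the least number of cliques into which $V(D)$ can be partitioned. Clearly $\alpha(D)\le\theta(D)$. We prove Conjecture \ref{conjBT} with $\theta$ in place of $\alpha$.

\begin{thm}\label{mainC}
Every digraph $D$ with $\lambda(D)\ge\theta(D)$ is supereulerian.
\end{thm}

By the perfect graph theorem \cite{lovPerfect}, $\alpha(D)=\theta(D)$ when the underlying graph of $D$ is perfect. This gives the following.

\begin{cor}\label{corPerfect}
Conjecture \ref{conjBT} holds for every digraph whose underlying graph is perfect.
\end{cor}

Corollary \ref{corPerfect} covers both of the classes treated in \cite{BM}, since their underlying graphs are comparability graphs (see \cite{BG}). It also covers, for instance, split digraphs and all digraphs whose underlying graph is chordal or is the complement of a bipartite graph.

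The plan of our proofs has some parallels in the work of Bang-Jensen, Gutin and Yeo \cite{BGY} on strong arc decompositions of semicomplete compositions. Like $D-F$, such a composition is semicomplete only in part. In \cite{BGY}, branchings are used to attach the vertices among which adjacency is not guaranteed, and the arcs that must exist by semicompleteness tie the pieces together. The problem is transferred to a semicomplete directed multigraph, in which the rest of the digraph appears only through arc multiplicities. The analysis is guided by a nice decomposition \cite{BHY}, an ordered partition whose backward arcs are the cut-arcs.

We too attach the exceptional vertices by a few arcs and then work in a tournament. Here the rest of the digraph appears only through a prescribed difference between in-degree and out-degree at each vertex. The part of the nice decomposition is played by an ordered partition all of whose backward arcs are used. The additional ingredient is that the cut function of a tournament on at least three vertices stays submodular when one unit is reserved on every cut. This lets us move between the tournament and the whole digraph without any loss of connectivity.

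Section \ref{sec:term} contains notation and the known results that we need. Tournaments with prescribed degree differences are treated in Section \ref{sec:tour}, and in Section \ref{sec:join} we show how to join several cliques by single arcs. In Section \ref{sec:main} we state our main technical result, Theorem \ref{mainX}, and derive Theorems \ref{mainT} and \ref{mainC} from it. Theorem \ref{mainX} itself is proved in Section \ref{sec:X}. Section \ref{sec:disc} gives extremal examples and open questions.

\section{Further Terminology, Notation and Results}\label{sec:term}

Let $D=(V,A)$ be a digraph. A set $X\subseteq V$ is {\bf non-trivial} if $\emptyset\ne X\ne V$. It {\bf splits} a set $K$ if both $K\cap X$ and $K\setminus X$ are non-empty. An arc $uv$ {\bf leaves} $X$ if $u\in X$ and $v\notin X$, and it {\bf enters} $X$ if $u\notin X$ and $v\in X$. For $B\subseteq A$, the numbers of arcs of $B$ leaving and entering $X$ are $d^+_B(X)$ and $d^-_B(X)$. We use a digraph as a subscript to mean its arc set. For $b:V\to\mathbb Z$ we write $b(X)=\sum_{v\in X}b(v)$.

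The {\bf excess} of $B$ at a vertex $v$ is $\ex_B(v)=d^-_B(\{v\})-d^+_B(\{v\})$. Summing over $X$ gives
\[
\ex_B(X)=d^-_B(X)-d^+_B(X).
\]
We call $B$ {\bf balanced} if its excess is zero everywhere. Thus $D$ is supereulerian if and only if $(V,H)$ is connected for some balanced $H\subseteq A$.

A function $g$ on the subsets of $V$ is {\bf submodular} if $g(X)+g(Y)\ge g(X\cap Y)+g(X\cup Y)$ for all $X,Y\subseteq V$, and {\bf supermodular} if $-g$ is submodular. Sums of submodular functions are submodular, and so is every function of the form $X\mapsto b(X)$. Let $d_B(X,Y)$ be the number of arcs of $B$ with one end in $X\setminus Y$ and the other in $Y\setminus X$. The standard identity
\begin{equation}\label{eqcut}
d^-_B(X)+d^-_B(Y)=d^-_B(X\cap Y)+d^-_B(X\cup Y)+d_B(X,Y)
\end{equation}
shows that $d^-_B$ is submodular.

We rely on two classical theorems. The first is Gale's theorem on feasible flows, in the case of unit capacities. The second is Frank's discrete separation theorem.

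\begin{thm}\label{thmGale}\cite{gale}
Let $(V,B)$ be a digraph and let $b:V\to\mathbb Z$ satisfy $b(V)=0$. There is a set $H\subseteq B$ with $\ex_H=b$ if and only if $b(X)\le d^-_B(X)$ for all $X\subseteq V$.
\end{thm}

\begin{thm}\label{thmFrank}\cite{frank}
Let $p$ and $g$ be integer-valued functions on the subsets of a finite set $V$, such that $p$ is supermodular, $g$ is submodular, $p(\emptyset)=g(\emptyset)=0$ and $p\le g$. Then there is a function $b:V\to\mathbb Z$ with $p(X)\le b(X)\le g(X)$ for all $X\subseteq V$.
\end{thm}

Theorem \ref{thmFrank} will be used through the following well-known consequence.

\begin{lem}\label{lemSum}
Let $g_0,\dots,g_m$ be integer-valued submodular functions on the subsets of $V$ with $g_i(\emptyset)=g_i(V)=0$ for all $i$, and suppose that $g_0+\dots+g_m\ge 0$. Then there are functions $b_0,\dots,b_m:V\to\mathbb Z$ with $b_0+\dots+b_m=0$ such that $b_i(V)=0$ and $b_i(X)\le g_i(X)$ for all $i$ and all $X\subseteq V$.
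\end{lem}

\begin{pf}
We use induction on $m$. For $m=0$ take $b_0=0$. For $m\ge 1$, Theorem \ref{thmFrank} gives $b_m:V\to\mathbb Z$ with
\[
-(g_0+\dots+g_{m-1})(X)\le b_m(X)\le g_m(X)\quad\mbox{for all }X\subseteq V.
\]
In particular $b_m(V)=0$. The induction hypothesis applies to $g_0+b_m,g_1,\dots,g_{m-1}$ and yields functions $b_0',b_1,\dots,b_{m-1}$. Now put $b_0=b_0'-b_m$.
\end{pf}

\section{Connected Subdigraphs of Tournaments with Prescribed Excesses}\label{sec:tour}

Let $T$ be a tournament and let $X$ be a set of vertices, not necessarily contained in $V(T)$. We define $c_T(X)\in\{0,1\}$ as follows.
\begin{itemize}
\item If $|V(T)|\ne 2$, then $c_T(X)=1$ precisely when $X$ splits $V(T)$.
\item If $|V(T)|=2$, then $c_T(X)=1$ precisely when the arc of $T$ leaves $X$.
\end{itemize}
In both cases $c_T(X)=0$ unless $X$ splits $V(T)$. One may think of $c_T(X)$ as the number of arcs entering $X$ which are reserved for making $V(T)$ connected. Put
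\[
g_T(X)=d^-_T(X)-c_T(X).
\]
This number depends only on $X\cap V(T)$, and it is zero if $X$ does not split $V(T)$.

\begin{lem}\label{lemSub}
The function $g_T$ is submodular for every tournament $T$.
\end{lem}

\begin{pf}
If $|V(T)|\le 2$, then $g_T(X)=\ex_T(X)$ and there is nothing to prove. So let $|V(T)|\ge 3$ and $X,Y\subseteq V(T)$. If one of $X,Y$ contains the other, the submodular inequality holds with equality. Otherwise $c_T(X)=c_T(Y)=1$ and $d_T(X,Y)=|X\setminus Y|\,|Y\setminus X|\ge 1$. By (\ref{eqcut}) it remains to check that
\[
|X\setminus Y|\,|Y\setminus X|\ge 2-c_T(X\cap Y)-c_T(X\cup Y).
\]
The right-hand side is at most 1 unless $X\cap Y=\emptyset$ and $X\cup Y=V(T)$. In that case the left-hand side is $|X|\,|Y|\ge |V(T)|-1\ge 2$.
\end{pf}

The next lemma provides our substitute for a nice decomposition. It is an instance of the usual optimality condition for minimum cost flows.

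\begin{lem}\label{lemInd}
Let $T$ be a tournament and let $H\subseteq A(T)$ have maximum size among the subsets of $A(T)$ with excess function $\ex_H$. Then there is a function $\ind:V(T)\to\mathbb Z$ with the following properties.
\begin{description}
\item[(i)] Every arc $uv$ of $T$ with $\ind(v)\le\ind(u)$ belongs to $H$.
\item[(ii)] Every arc $uv$ of $H$ satisfies $\ind(v)\le\ind(u)+1$.
\end{description}
\end{lem}

\begin{pf}
Obtain $T'$ from $T$ by reversing the arcs of $H$. Give weight $-1$ to the reversed arcs and weight $1$ to the others. Given a cycle of $T'$, we may add its arcs of weight $1$ to $H$ and delete from $H$ the originals of its arcs of weight $-1$. This preserves all excesses and changes $|H|$ by the weight of the cycle. Hence $T'$ has no cycle of positive weight.

We can therefore define $\ind(v)$ as the maximum weight of a walk in $T'$ which ends in $v$, allowing the walk without arcs. If $uv\in A(T)\setminus H$, then $\ind(v)\ge\ind(u)+1$, which proves (i). If $uv\in H$, then $vu$ is an arc of $T'$ of weight $-1$, so $\ind(u)\ge\ind(v)-1$, which proves (ii).
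\end{pf}

\begin{thm}\label{thmTour}
Let $T$ be a tournament and let $b:V(T)\to\mathbb Z$ satisfy $b(V(T))=0$ and $b(X)\le g_T(X)$ for all $X\subseteq V(T)$. Then there is a set $H\subseteq A(T)$ such that $\ex_H=b$ and $(V(T),H)$ is connected.
\end{thm}

\begin{pf}
If $|V(T)|\le 2$, then $b(v)\le\ex_T(v)$ for every vertex $v$. Both sides sum to zero, so $b=\ex_T$ and we take $H=A(T)$.

Now let $|V(T)|\ge 3$. Since $b(X)\le d^-_T(X)$ for all $X$, Theorem \ref{thmGale} gives a set $H\subseteq A(T)$ with $\ex_H=b$. Choose such a set of maximum size, let $\ind$ be as in Lemma \ref{lemInd}, and put $S_j=\{v:\ind(v)=j\}$. Let $p$ and $q$ be the smallest and the largest value of $\ind$. By (i), any two vertices of the same set $S_j$ are joined by an arc of $H$.

Let $j$ be an integer with $p\le j<q$ and let $X=S_p\cup\dots\cup S_j$. By (i), all arcs of $T$ entering $X$ belong to $H$. As $X$ splits $V(T)$, we obtain
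\[
d^+_H(X)=d^-_H(X)-b(X)=d^-_T(X)-b(X)\ge c_T(X)=1.
\]
So an arc of $H$ leaves $X$, and by (ii) it goes from $S_j$ to $S_{j+1}$. Since this holds for each such $j$, the digraph $(V(T),H)$ is connected.
\end{pf}

\section{Joining cliques by single arcs}\label{sec:join}

The lemma of this section is needed only for Theorem \ref{mainC}. Reserving one arc per cut for each of $m$ cliques may use up all the arc-connectivity of an $m$-arc-strong digraph. We show that $m-1$ arcs joining the cliques can nevertheless be chosen at no further cost. We pick each of them inside a smallest critical set, as in Lov\'asz's proof \cite{lovBranch} of Edmonds' branching theorem.

\begin{lem}\label{lemJoin}
Let $D=(V,A)$ be an $m$-arc-strong digraph and let $T_1,\dots,T_m$ be tournaments contained in $D$ whose vertex sets partition $V$. Then there is a set $E$ of arcs, each joining two different tournaments $T_i$, such that $E$ and $T_1,\dots,T_m$ together form a connected digraph and
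\[
d^-_D(X)\ge d^+_E(X)+\sum_{i=1}^m c_{T_i}(X)\quad\mbox{for all }X\subseteq V.
\]
\end{lem}

\begin{pf}
For $j=1,\dots,m$ we construct a set $J\subseteq\{1,\dots,m\}$ of size $j$ and a set $E$ of arcs, each joining two different tournaments with indices in $J$. We require that $E$ and these $j$ tournaments form a connected digraph, and that the function
\[
\tau(X)=d^-_D(X)-d^+_E(X)-\sum_{i\in J}c_{T_i}(X)
\]
satisfies
\begin{equation}\label{eqinv}
\tau(X)\ge m-j\quad\mbox{for every non-trivial }X\subseteq V.
\end{equation}
As $\tau(\emptyset)=\tau(V)=0$, the case $j=m$ is the assertion of the lemma. For $j=1$ take $J=\{1\}$ and $E=\emptyset$.

Suppose that $J$ and $E$ have been constructed for some $j<m$. Let $U=\bigcup_{i\in J}V(T_i)$, and let $B$ be the set of arcs of $D$ which lie neither in $E$ nor in any $T_i$ with $i\in J$. Every arc with an end outside $U$ belongs to $B$. We have $\tau=d^-_B+\ex_E+\sum_{i\in J}g_{T_i}$, so (\ref{eqcut}) and Lemma \ref{lemSub} give
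\begin{equation}\label{eqtau}
\tau(X)+\tau(Y)\ge\tau(X\cap Y)+\tau(X\cup Y)+d_B(X,Y)
\end{equation}
for all $X,Y\subseteq V$.

Call a non-trivial set $X$ {\bf tight} if $\tau(X)=m-j$. A non-trivial set $X$ which does not split $U$ has $\tau(X)=d^-_D(X)\ge m$. Hence every tight set splits $U$. Call a tight set {\bf dangerous} if it also splits $V\setminus U$. An arc with one end in $U$ and the other in $V(T_h)$, where $h\notin J$, is {\bf safe} if it leaves no tight set that splits $V(T_h)$.

\2

{\bf Claim 1.} If there is a safe arc, then the construction can be continued to $j+1$.

\2

{\bf Proof of Claim 1:} Add the safe arc to $E$ and the corresponding index $h$ to $J$. The connectedness requirement is still met. The value of $\tau$ drops by at most 2 on every set, and by at most 1 on every tight set. Thus it is now at least $m-j-1$ on every non-trivial set. This proves Claim 1.

\2

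If there is no dangerous set, then every arc between $U$ and $V\setminus U$ is safe, and such an arc exists because $D$ is strong. So assume that dangerous sets exist, and choose one, $W$, for which $\min\{|W|,|V\setminus W|\}$ is smallest.

Reversing all arcs of $D$, including those of $E$ and of the tournaments $T_i$, replaces $\tau$ by the function $X\mapsto\tau(V\setminus X)$. It therefore replaces tight and dangerous sets by their complements, and an arc is safe before the reversal if and only if it is safe afterwards. So we may assume that $|W|\le|V\setminus W|$. Then
\begin{equation}\label{eqmin}
|X|\ge|W|\ \mbox{ and }\ |V\setminus X|\ge|W|\quad\mbox{for every dangerous set }X.
\end{equation}

{\bf Claim 2.} Some arc has one end in $W\cap U$ and the other in $W\setminus U$.

\2

{\bf Proof of Claim 2:} Both sets are non-trivial, since $W$ splits $U$ and $V\setminus U$. If there is no arc between them, then $d^-_D(W)=d^-_D(W\cap U)+d^-_D(W\setminus U)$. The remaining terms of $\tau(W)$ depend only on $W\cap U$. Hence
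\[
\tau(W)=\tau(W\cap U)+d^-_D(W\setminus U)\ge (m-j)+m,
\]
although $W$ is tight. This proves Claim 2.

\2

{\bf Claim 3.} Every arc $e$ with one end in $W\cap U$ and the other in $W\setminus U$ is safe.

\2

{\bf Proof of Claim 3:} Let $y$ be the end of $e$ in $W\setminus U$, and let $y\in V(T_h)$. Suppose that $e$ leaves a tight set $X$ which splits $V(T_h)$. Then $X$ is dangerous, the tail of $e$ is in $W\cap X$, and the head of $e$ is in $W\setminus X$.

If $W\cup X=V$, then $V\setminus X$ is a subset of $W$ which misses the tail of $e$, contrary to (\ref{eqmin}). So both $W\cap X$ and $W\cup X$ are non-trivial. By (\ref{eqinv}) and (\ref{eqtau}), the set $W\cap X$ is tight and $d_B(W,X)=0$.

As $|W\cap X|<|W|$, the set $W\cap X$ is not dangerous, so it does not split $V\setminus U$. It does not contain $V\setminus U$, because $W$ does not. Therefore $W\cap X\subseteq U$. This implies that $y\in W\setminus X$, and that any vertex $y'$ of the non-empty set $X\cap V(T_h)$ lies in $X\setminus W$. The arc of $T_h$ between $y$ and $y'$ belongs to $B$, contradicting $d_B(W,X)=0$. This proves Claim 3.

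\2

Claims 2 and 3 provide a safe arc, and the lemma follows by Claim 1.
\end{pf}

\section{Main Results}\label{sec:main}

Both of our theorems rest on the following statement about arbitrary digraphs.

\begin{thm}\label{mainX}
Let $D=(V,A)$ be a digraph, let $T_1,\dots,T_m$ be vertex-disjoint tournaments contained in $D$, and let $E\subseteq A$ contain no arc of any $T_i$. Suppose that
\begin{equation}\label{eqX}
d^-_D(X)\ge d^+_E(X)+\sum_{i=1}^m c_{T_i}(X)\quad\mbox{for all }X\subseteq V.
\end{equation}
Then there is a balanced set $H$ with $E\subseteq H\subseteq A$ such that each $V(T_i)$ is contained in one connected component of $(V,H)$.
\end{thm}

We postpone its proof to Section \ref{sec:X} and first deduce the results announced in the introduction, which we restate for convenience.

\2

\noindent{\bf Theorem \ref{mainT}}
{\em Let $D$ be a $(k+1)$-arc-strong semicomplete digraph and let $R$ and $F$ be disjoint sets of arcs of $D$ with $|R|+|F|\le k$. Then $D$ has a spanning eulerian subdigraph which contains all arcs of $R$ and no arc of $F$.}

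\2

\begin{pf}
Let $D=(V,A)$, let $C$ be the set of tails of the arcs in $R\cup F$, and let $K=V\setminus C$. Every vertex has at least $k+1$ out-neighbours and $|C|\le k$, so $K\ne\emptyset$. Choose a tournament $T$ in $D$ with vertex set $K$. It contains no arc of $R\cup F$.

\2

{\bf Claim A.} Every $z\in C$ is the tail of an arc $e_z\notin R\cup F$ whose head is in $K$.

\2

{\bf Proof of Claim A:} Suppose that $z$ is the tail of exactly $j$ arcs of $R\cup F$. Then $|C\setminus\{z\}|\le k-j$. At least $k+1-j$ arcs with tail $z$ lie outside $R\cup F$, and their heads are distinct. So one of these heads is in $K$. This proves Claim A.

\2

{\bf Definition of $E$:} Let $Z_1$ be the set of tails of the arcs in $F$. A strong component of $(V,R)$ is {\bf terminal} if no arc of $R$ leaves it. Form $Z_2$ by choosing one vertex from each terminal strong component with at least two vertices. Both $Z_1$ and $Z_2$ are subsets of $C$. Put
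\[
E=R\cup\{e_z: z\in Z_1\cup Z_2\}.
\]
Then $E\cap F=\emptyset$. All arcs of $E$ have their tails in $C$, so $E$ contains no arc of $T$.

\2

{\bf Claim B.} Every vertex has a path to $K$ in $(V,E)$.

\2

{\bf Proof of Claim B:} Every vertex has a path in $(V,R)$ to a terminal strong component. If this component has at least two vertices, we can continue inside it to a vertex $z\in Z_2$ and then use $e_z$. Otherwise the component is a single vertex $z$ which is not the tail of any arc of $R$. Then either $z\in K$, or $z\in Z_1$ and we use $e_z$. This proves Claim B.

\2

{\bf Claim C.} $d^+_E(X)+d^-_F(X)\le k$ for all $X\subseteq V$.

\2

{\bf Proof of Claim C:} If $z\in Z_1$ and $e_z$ leaves $X$, then $z\in X$, so the arcs of $F$ with tail $z$ do not enter $X$. Hence at most $|F|-d^-_F(X)$ of the arcs $e_z$ with $z\in Z_1$ leave $X$.

The strong component of $(V,R)$ containing a vertex of $Z_2$ has a cycle, and not all arcs of a cycle can leave $X$. Hence $d^+_R(X)\le|R|-|Z_2|$, and so at most $|R|$ arcs of $R\cup\{e_z:z\in Z_2\}$ leave $X$. Altogether $d^+_E(X)\le|R|+|F|-d^-_F(X)$, which proves Claim C.

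\2

For every non-trivial set $X$, Claim C gives
\[
d^-_{D-F}(X)\ge k+1-d^-_F(X)\ge d^+_E(X)+1\ge d^+_E(X)+c_T(X).
\]
For $X=\emptyset$ and $X=V$ both sides of (\ref{eqX}) are zero. So Theorem \ref{mainX} applies to $D-F$, the single tournament $T$ and the set $E$. We obtain a balanced set $H$ with $E\subseteq H\subseteq A\setminus F$ such that $K$ lies in one component of $(V,H)$. By Claim B this component contains every vertex. Thus $(V,H)$ is eulerian, contains $R$ and avoids $F$.
\end{pf}

\noindent{\bf Theorem \ref{mainC}}
{\em Every digraph $D$ with $\lambda(D)\ge\theta(D)$ is supereulerian.}

\2

\begin{pf}
Partition $V(D)$ into $m=\theta(D)$ cliques and choose tournaments $T_1,\dots,T_m$ in $D$ which span these cliques. Let $E$ be given by Lemma \ref{lemJoin}. By Theorem \ref{mainX} there is a balanced set $H\supseteq E$ such that each $V(T_i)$ lies in one component of $(V(D),H)$. As $E$ and the tournaments $T_i$ form a connected spanning subdigraph of $D$, these components coincide. Hence $(V(D),H)$ is eulerian.
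\end{pf}

\section{Proof of Theorem \ref{mainX}}\label{sec:X}

We use Lemma \ref{lemSum} to decide which excesses each tournament should produce. The tournaments and the remaining arcs can then be treated separately.

\2

\begin{pf}
Let $B$ be the set of arcs of $D$ which lie neither in $E$ nor in any $T_i$. For $X\subseteq V$ put
\[
g_0(X)=d^-_B(X)+\ex_E(X)\quad\mbox{and}\quad g_i(X)=g_{T_i}(X)\quad(1\le i\le m).
\]
These functions are integer-valued and vanish on $\emptyset$ and on $V$. They are submodular by (\ref{eqcut}) and Lemma \ref{lemSub}. Since $A$ is the disjoint union of $B$, $E$ and the sets $A(T_i)$, condition (\ref{eqX}) says that
\[
\sum_{i=0}^m g_i(X)=d^-_D(X)-d^+_E(X)-\sum_{i=1}^m c_{T_i}(X)\ge 0\quad\mbox{for all }X\subseteq V.
\]
Let $b_0,\dots,b_m$ be the functions given by Lemma \ref{lemSum}.

First let $1\le i\le m$. For $v\notin V(T_i)$ we have
\[
b_i(v)\le g_i(\{v\})=0\quad\mbox{and}\quad -b_i(v)=b_i(V\setminus\{v\})\le g_i(V\setminus\{v\})=0.
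\]
So $b_i$ vanishes outside $V(T_i)$, and $b_i(V(T_i))=0$. By Theorem \ref{thmTour} there is a set $H_i\subseteq A(T_i)$ such that $\ex_{H_i}=b_i$ and $(V(T_i),H_i)$ is connected.

Next consider $b=b_0-\ex_E$. It satisfies $b(V)=0$ and $b(X)\le d^-_B(X)$ for all $X\subseteq V$. By Theorem \ref{thmGale} there is a set $H_0\subseteq B$ with $\ex_{H_0}=b_0-\ex_E$.

The sets $E,H_0,H_1,\dots,H_m$ are pairwise disjoint, so their union $H$ has excess function $b_0+b_1+\dots+b_m=0$. Thus $H$ is balanced and contains $E$. For each $i\ge 1$ the arcs of $H_i$ put all of $V(T_i)$ in one component of $(V,H)$.
\end{pf}

\section{Concluding remarks}\label{sec:disc}

One family of digraphs shows that Theorems \ref{mainT} and \ref{mainC} are both sharp. For $k,m\ge 1$, take disjoint sets $P,I,Q$ with $|P|=|Q|=k+1$ and $|I|=m$. Let $D_{k,m}$ consist of complete digraphs on $P$ and on $Q$, all arcs from $P$ to $I\cup Q$, all arcs from $I$ to $Q$, and exactly $k$ arcs from $Q$ to $P$. A set which splits $P$ or $Q$ is entered by at least $k$ arcs. Any other non-trivial set either misses $P$, or contains $P$ and misses $Q$, or contains $P\cup Q$ and misses a vertex of $I$. In each case it is entered by at least $k$ arcs, so $D_{k,m}$ is $k$-arc-strong.

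A spanning eulerian subdigraph of $D_{k,m}$ has at least $m$ arcs from $P$ to $I$, while only $k$ arcs enter $P$. Hence $D_{k,k+1}$, for which $\alpha=\theta=k+1$, is not supereulerian. In the semicomplete digraph $D_{k,1}$, let $F$ consist of $f$ arcs from $Q$ to $P$ and let $R$ consist of $k-f$ arcs from $P$ to $Q$, where $0\le f\le k$. A spanning eulerian subdigraph containing $R$ and avoiding $F$ would have at least $k-f+1$ arcs leaving $P$ and at most $k-f$ arcs entering $P$, which is impossible. So the bound $k+1$ in Theorem \ref{mainT} is needed however the $k$ arcs are divided between $R$ and $F$.

Conjecture \ref{conjBT} is not settled here for digraphs with $\alpha(D)<\theta(D)$, and in particular not for all digraphs with $\alpha(D)=2$. Our method needs cliques because Lemma \ref{lemSub} depends on the arcs between $X\setminus Y$ and $Y\setminus X$. It would also be interesting to know whether Conjecture \ref{conjBHY} and Theorem \ref{mainC} have a common generalization: is $D-F$ supereulerian whenever $\lambda(D)\ge\theta(D)+|F|$?

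\begin{thebibliography}{99}

\bibitem{BDY} J. Bang-Jensen, H. D\'epr\'es and A. Yeo, Spanning eulerian subdigraphs avoiding $k$ prescribed arcs in tournaments, Discrete Math. 343 (2020), 112129. arXiv:1907.00853.

\bibitem{BG} J. Bang-Jensen and G. Gutin, Digraphs: Theory, Algorithms and Applications, 2nd ed., Springer, London, 2009.

\bibitem{BGY} J. Bang-Jensen, G. Gutin and A. Yeo, Arc-disjoint strong spanning subdigraphs of semicomplete compositions, J. Graph Theory 95 (2020), 267--289. arXiv:1903.12225.

\bibitem{BHY} J. Bang-Jensen, F. Havet and A. Yeo, Spanning eulerian subdigraphs in semicomplete digraphs, J. Graph Theory 102 (2023), 578--606. arXiv:1905.11019.

\bibitem{BM} J. Bang-Jensen and A. Maddaloni, Sufficient conditions for a digraph to be supereulerian, J. Graph Theory 79 (2015), 8--20.

\bibitem{camion} P. Camion, Chemins et circuits hamiltoniens des graphes complets, C. R. Acad. Sci. Paris 249 (1959), 2151--2152.

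\bibitem{FT} P. Fraisse and C. Thomassen, Hamiltonian dicycles avoiding prescribed arcs in tournaments, Graphs Combin. 3 (1987), 239--250.

\bibitem{frank} A. Frank, An algorithm for submodular functions on graphs, Ann. Discrete Math. 16 (1982), 97--120.

\bibitem{gale} D. Gale, A theorem on flows in networks, Pacific J. Math. 7 (1957), 1073--1082.

\bibitem{LZ} Z. Liu and J. Zhou, A Chv\'atal--Erd\H{o}s type condition for supereulerian digraphs with $\alpha_2=4$, arXiv:2608.29101, 2026.

\bibitem{lovPerfect} L. Lov\'asz, Normal hypergraphs and the perfect graph conjecture, Discrete Math. 2 (1972), 253--267.

\bibitem{lovBranch} L. Lov\'asz, On two minimax theorems in graph, J. Combin. Theory Ser. B 21 (1976), 96--103.

\end{thebibliography}

\end{document}
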